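\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Tb}{T_{\mathrm{bif}}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the equidistribution of polynomials\\ with a non-repelling cycle of given multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassanelli and Berteloot proved that, for $|w|\le 1$, the degree $d$ polynomials having a cycle of period $n$ and multiplier $w$ equidistribute the bifurcation current as $n\to\infty$. We give a short proof of this theorem. It rests on the mean value inequality and on one application of the maximum principle along a level set of the critical escape rates.
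\end{abstract}

\noindent Math Subject Class: 37F46; 37F10; 32U05

\section{Introduction}

Prescribing the period $n$ and the multiplier $w$ of a cycle cuts out a hypersurface $\Per_n(w)$ in the space of degree $d$ polynomials. When $|w|=1$ these hypersurfaces lie in the bifurcation locus \cite{MSS}, and Bassanelli and Berteloot \cite{BB2} have determined how they are distributed for large $n$. The purpose of this note is to give a short and self-contained proof of their result.

The question is one about potentials. The bifurcation current is $\Tb=dd^cL$, where $L$ is the Lyapunov exponent \cite{DeM}, and $\Per_n(w)$ is the zero divisor of a function $p_n(\cdot,w)$. One thus has to compare $d^{-n}\ln|p_n(\cdot,w)|$ with $L$. For $|w|<1$ this can be done pointwise, in any family of rational maps \cite{BB1,BB2}. For $|w|=1$ the difficulty is that a non-hyperbolic map might have multipliers extremely close to $w$.

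Two ways around this difficulty are known. The proof in \cite{BB2}, also presented in \cite{Be}, is an induction on the codimension of subvarieties defined by attracting cycles. It requires a description of the bifurcation locus at infinity, B\'ezout's theorem, desingularization, and the restriction of $\Lloc$ limits to generic slices. Gauthier \cite{Ga}, extending the work of Buff and Gauthier \cite{BG} in degree two, starts instead from the polynomials whose critical points all escape. He uses a comparison principle for Monge--Amp\`ere measures, together with the fact that bifurcation measures, on suitable subvarieties and on the whole space, do not charge the boundaries of certain stable components. His theorem covers every $w\in\C$. Okuyama \cite{Ok2} has recently extended it to moving multipliers by a similar strategy, relying on Kiwi's work on laminations. None of these tools is needed below.

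For $\la=(c_1,\dots,c_{d-2},a)\in\C^{d-1}$ we put $c_0:=0$ and, following \cite{DF},
$$P_\la(z):=a^d+\int_0^z(t-c_0)(t-c_1)\cdots(t-c_{d-2})\,dt .$$
The statement to be proved is the main theorem of \cite{BB2}. At no extra cost, we let the multiplier vary in the closed unit disc.

\begin{theo}\label{main}
Let $d\ge2$ and let $\Tb$ be the bifurcation current of the family $(P_\la)_{\la\in\C^{d-1}}$. Then $\lim_n d^{-n}[\Per_n(w)]=\Tb$ whenever $|w|\le1$. More precisely, if $|w_n|\le 1$ for all $n$, then $d^{-n}\ln|p_n(\cdot,w_n)|$ converges to $L$ in $\Lloc(\C^{d-1})$.
\end{theo}

In outline, any limit $\varphi$ of these potentials satisfies $\varphi\le L$, with equality when all critical points escape. If $\varphi\neq L$, we take a parameter where $\varphi<L$ and as many critical points as possible escape, and we fix the escape rates of these points. On the resulting level set, $L-\varphi$ is continuous and has compact support. As we have imposed fewer than $d-1$ conditions, a holomorphic disc in the level set passes through each point where $L-\varphi$ is maximal, and this contradicts the maximum principle.

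We end this introduction by indicating what is borrowed. The study of limits of the potentials, and the use of their pluriharmonicity on the stable set through the Evans--Vasilesco continuity principle, come from \cite{BB2}, where that principle is applied on curves. Ordering the parameters by the number of escaping critical points, and freezing these points, is Gauthier's idea \cite{Ga}. Computing $p_n(\la,0)$ from the critical orbits, rather than from the approximation formula of \cite{BDM}, is in the spirit of Okuyama \cite{Ok1}. The new step is Theorem \ref{unique}, which is proved directly in $\C^{d-1}$ and replaces both the slicing of \cite{BB2} and the Monge--Amp\`ere theory of \cite{Ga,Ok2}.

\section{Some tools}

This section lists the classical facts that we use. All cycles are cycles in $\C$.

\subsection{Escape rates and the bifurcation current}\label{green}

When $\la$ stays in a bounded set, all bounded orbits of $P_\la$ stay in a fixed disc. The Green function
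$g_\la(z):=\lim_n d^{-n}\ln^+|P_\la^n(z)|$
is continuous in $(\la,z)$ and pluriharmonic where it is positive. It vanishes exactly when the orbit of $z$ is bounded, and $g_\la\circ P_\la=d\,g_\la$. We set
$$G_i(\la):=g_\la(c_i)\quad(0\le i\le d-2),\qquad {\cal S}:=\{\la:\ G_i(\la)>0\ \text{for all } i\}.$$
The open set $\cal S$ is the shift locus. It contains $(0,\dots,0,a)$ for large $|a|$. By Przytycki's formula \cite{Pr}, the Lyapunov exponent of $P_\la$ for its measure of maximal entropy is
$$L(\la)=\ln d+\sum_{i=0}^{d-2}G_i(\la),$$
and by definition $\Tb=dd^cL$. The following facts can be found in \cite[\S\S 8, 9, 19]{Mi}.

\begin{theo}\label{classical}
\begin{itemize}
\item[1-] Every attracting cycle of $P_\la$ attracts one of the points $c_i$. In particular there are at most $d-1$ such cycles.
\item[2-] If $\la\in\cal S$, all cycles of $P_\la$ are repelling, and their multipliers tend to infinity with the period.
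\item[3-] If $t\ge\max_iG_i(\la)$, the inverse B\"ottcher map $\zeta\mapsto\kappa\zeta+O(1)$, where $\kappa=d^{1/(d-1)}$, sends $\{|\zeta|>e^t\}$ conformally onto $\{g_\la>t\}$.
\end{itemize}
\end{theo}

\subsection{The hypersurfaces $\Per_n(w)$}

The multiplier polynomial $p_n(\la,w)$ (see \cite{MV} or \cite[Chapter 4]{Si}) is holomorphic on $\C^{d-1}\times\C$. It is a monic polynomial in $w$, of degree $N_n\le d^n/n$. When $P_\la^n(z)-z$ has only simple roots,
\begin{equation}\label{pn}
p_n(\la,w)=\prod_{C}\big(w-\rho(C)\big),
\end{equation}
where $C$ runs over the cycles of exact period $n$ and $\rho(C)$ is the multiplier of $C$. As in \cite{BB2}, the current $[\Per_n(w)]$ is defined as $dd^c\ln|p_n(\cdot,w)|$.

We call $\la$ \emph{generic} if, for every $n$, the polynomial $P_\la^n(z)-z$ has only simple roots and does not vanish at any $c_i$. By Theorem \ref{classical}, every $\la\in\cal S$ is generic and satisfies $p_n(\la,w)\ne0$ for $|w|\le1$. Hence the non-generic parameters form a countable union of proper algebraic subsets, which has measure zero. Moreover
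\begin{equation}\label{nonzero}
p_n(\cdot,w)\not\equiv0\quad\text{for all } n\ge 1\text{ and }|w|\le1 .
\end{equation}

\subsection{Tools from complex analysis}\label{analysis}

Plurisubharmonic (p.s.h.) functions are assumed not to be identically $-\infty$. We use the usual compactness theorem \cite[Theorem 4.1.9]{Ho}.

\begin{theo}\label{compact}
A sequence of p.s.h.\ functions on $\C^m$ which is locally uniformly bounded from above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $\Lloc$, and almost everywhere, to a p.s.h.\ function.
\end{theo}

A p.s.h.\ function is at each point the limit of its means over small balls. So if it is at most (or equal to) a continuous function almost everywhere on an open set, the same holds everywhere on that set.

Finally, let $h_1,\dots,h_k$ be holomorphic near $x\in\C^m$, with $k<m$. Their common level set through $x$ has positive dimension at $x$, so it contains a germ of curve, which can be parametrized \cite[\S\S 3, 6]{Ch}. Thus there are arbitrarily small non-constant holomorphic discs $\gamma:\Delta\to\C^m$ such that $\gamma(0)=x$ and each $h_i\circ\gamma$ is constant. Here $\Delta$ is the unit disc.

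\section{A uniqueness theorem for plurisubharmonic functions}

No dynamics is involved in this section. Let $G_0,\dots,G_{m-1}$ be any non-negative continuous functions on $\C^m$, each of them pluriharmonic where it is positive. We say that an open ball is \emph{stable} if each $G_i$ is either everywhere positive or identically zero on it.

\begin{theo}\label{unique}
Let $L$ be the sum of the $G_i$ and a constant, and assume that $L(\la)\to+\infty$ as $\|\la\|\to\infty$. Let $\varphi$ be a p.s.h.\ function on $\C^m$ such that:
\begin{itemize}
\item[1-] $\varphi\le L$ everywhere;
\item[2-] $\varphi=L$ at the points where all the $G_i$ are positive;
\item[3-] $\varphi$ is pluriharmonic on every stable ball.
\end{itemize}
Then $\varphi=L$.
\end{theo}

\begin{proof}
The function $u:=L-\varphi$ is non-negative and lower semicontinuous, so $U:=\{u>0\}$ is open. Suppose that $U$ is not empty. Choose $\la_0\in U$ for which $I:=\{i:\ G_i(\la_0)>0\}$ has the largest possible cardinality. By the second assumption, $|I|<m$. Let $V$ be the open set where $G_i>0$ for all $i\in I$ (the whole space if $I$ is empty). By the choice of $\la_0$,
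\begin{equation}\label{vanish}
G_j=0\ \text{ on } U\cap V\quad\text{for every } j\notin I .
\end{equation}
Every ball contained in $U\cap V$ is therefore stable, and $u$ is pluriharmonic on $U\cap V$.

\medskip
\noindent$\bullet$ \emph{The function $u$ is continuous on $V$.} Since $u$ vanishes outside $U$, we only have to show that $u(x)\to0$ when $x\in U$ tends to a point $x_0\in V\setminus U$. Let $y$ be a point of $\C^m\setminus U$ nearest to $x$, and put $r:=\|x-y\|\le\|x-x_0\|$. For $x$ close to $x_0$, the ball $B:=B(x,r)$ lies in $U\cap V$. It also lies in $B':=B(y,2r)$, whose volume is $|B'|=4^m|B|$. Since $u$ is harmonic on $B$ and non-negative on $B'$,
$$u(x)=\frac1{|B|}\int_Bu\ \le\ \frac{4^m}{|B'|}\int_{B'}(L-\varphi)\ \le\ 4^m\Big(\sup_{B'}L-L(y)\Big).$$
The last step is the submean inequality for $\varphi$ at $y$, where $\varphi(y)=L(y)$. As $x\to x_0$ the ball $B'$ shrinks to $x_0$, so the right-hand side tends to $0$ by continuity of $L$.

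\medskip
\noindent$\bullet$ \emph{The maximum principle gives a contradiction.} Consider the closed set
$$X:=\{\la\in\C^m:\ G_i(\la)=G_i(\la_0)\ \text{for all } i\in I\}\subset V .$$
By \eqref{vanish}, $L$ is constant on $X\cap U$, which is therefore bounded. Thus $u|_X$ is continuous, vanishes outside a bounded set, and is positive at $\la_0$. It attains its maximum, and the set $K\subset X\cap U$ where it does so is compact. Let $\la_1$ be a point of $K$ of largest norm.

Near $\la_1$, each $G_i$ with $i\in I$ is the real part of a holomorphic function $h_i$. Since $|I|<m$, there is a non-constant holomorphic disc $\gamma:\Delta\to U\cap V$ with $\gamma(0)=\la_1$ along which these $h_i$ are constant. This disc lies in $X$. The harmonic function $u\circ\gamma$ is then maximal at $0$, hence constant, and so $\gamma(\Delta)\subset K$. Now the subharmonic function $\|\gamma\|^2$ is maximal at $0$ too. It is therefore constant and its Laplacian $4\|\gamma'\|^2$ vanishes, which is absurd since $\gamma$ is not constant.
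\end{proof}

\section{Distribution of $\Per_n(w)$ in the polynomial family}

We return to the functions $G_i$ and $L$ of subsection \ref{green}, with $m=d-1$. We fix a sequence $(w_n)$ with $|w_n|\le1$ and set
$$\varphi_n:=d^{-n}\ln|p_n(\cdot,w_n)| .$$
These functions are p.s.h.\ by \eqref{nonzero}. The next three lemmas provide the assumptions of Theorem \ref{unique}.

\subsection{The Lyapunov exponent at infinity}

The first lemma is due to Branner and Hubbard \cite{BH} (see also \cite[Proposition 6.3]{DF}). We recall the argument.

\begin{lem}\label{proper}
$L(\la)\to+\infty$ as $\|\la\|\to\infty$.
\end{lem}

\begin{proof}
Let $t:=d\max_iG_i(\la)\le d\,L(\la)$. By the third assertion of Theorem \ref{classical} and Koebe's $1/4$-theorem, the set $\{g_\la\le t\}$ has diameter at most $4\kappa e^t$. It contains $0$, all the $c_i$, and $a^d=P_\la(0)$. Hence $|c_i|$ and $|a|^d$ are at most $4\kappa e^{dL(\la)}$.
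\end{proof}

\subsection{Estimates on the potentials}

\begin{lem}\label{estimates}
The sequence $(\varphi_n)$ is locally uniformly bounded from above. Moreover, $\limsup_n\varphi_n(\la)\le L(\la)$ if $\la$ is generic, and $\lim_n\varphi_n(\la)=L(\la)$ if $\la\in\cal S$.
\end{lem}

\begin{proof}
For $\la$ in a given ball, $|P_\la'|$ is bounded by some $A\ge1$ on all bounded orbits. By \eqref{pn}, for $|w|\le 1$ we have
\begin{equation}\label{upper}
|p_n(\la,w)|\le(2A^n)^{N_n}\le(2A)^{d^n}
\end{equation}
at the generic parameters of this ball, and then on the whole ball by continuity. This proves the first assertion.

Now fix a generic $\la$, and write $P:=P_\la$ and $\ell_k:=\ln|p_k(\la,0)|$. We have $P'(z)=\prod_i(z-c_i)$, and the leading coefficient of $P^n(z)-z$ is $d^{-(d^n-1)/(d-1)}$. The chain rule therefore gives
$$\sum_{k\mid n}\ell_k=\sum_{P^n(z)=z}\ \sum_{i=0}^{d-2}\ln|z-c_i|=(d^n-1)\ln d+\sum_{i=0}^{d-2}\ln|P^n(c_i)-c_i| .$$
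The numbers $\ell_k$ are finite, and they are non-negative for large $k$ because $P$ has finitely many attracting cycles. With \eqref{upper} this shows that $\ell_k=O(d^k)$, so the proper divisors of $n$ contribute $O(d^{n/2})$ to the left-hand side. Consequently
\begin{equation}\label{formula}
\varphi_n(\la)=\ln d+\sum_{i=0}^{d-2}d^{-n}\ln|P^n(c_i)-c_i|+d^{-n}\sum_C\ln\Big|1-\frac{w_n}{\rho(C)}\Big|+o(1),
\end{equation}
where $C$ runs over the $N_n\le d^n/n$ cycles of exact period $n$.

In the first sum, the $i$-th term has upper limit at most $G_i(\la)$, and it tends to $G_i(\la)$ if $c_i$ escapes. In the second sum, every term is at most $\ln2$ for large $n$, since then $|\rho(C)|\ge1$. If $\la\in\cal S$, every term is also at least $-\ln 2$ for large $n$, since then $|\rho(C)|\ge2$. The two remaining assertions follow from \eqref{formula}.
\end{proof}

\subsection{Stable balls}

The next lemma belongs to the stability theory of Ma\~n\'e, Sad and Sullivan \cite{MSS}. It has a short direct proof.

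\begin{lem}\label{stable}
If $B$ is a stable ball, then $\varphi_n$ is pluriharmonic on $B$ for all large $n$.
\end{lem}

\begin{proof}
Suppose that $c_i$ is attracted by an attracting cycle of period $q$ at some parameter of $B$. Then $G_i\equiv0$ on $B$, so the holomorphic functions $f_k(\la):=P_\la^k(c_i)$ are uniformly bounded on $B$. The attraction persists at nearby parameters. Hence $f_{k+q}-f_k\to0$ on an open subset of $B$, and then on all of $B$ by Vitali's theorem. It follows that any cycle which attracts $c_i$, at any parameter of $B$, has a period dividing $q$.

Since every attracting cycle attracts some $c_i$, there is an integer $n_0$ such that no $P_\la$ with $\la\in B$ has an attracting cycle of exact period $n\ge n_0$. Fix $n\ge n_0$. By \eqref{pn}, the monic polynomial $p_n(\la,\cdot)$ has no root in $\Delta$ when $\la\in B$ is generic. By continuity of the roots, this holds for every $\la\in B$. Thus $p_n(\cdot,sw_n)$ has no zero in $B$ for $0<s<1$. Letting $s\to1$, we deduce from Hurwitz's theorem and \eqref{nonzero} that $p_n(\cdot,w_n)$ has no zero in $B$.
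\end{proof}

\subsection{Proof of the main result}

By Lemma \ref{estimates}, the sequence $(\varphi_n)$ is locally uniformly bounded from above and has a finite limit on $\cal S$. By Theorem \ref{compact}, every subsequence has a further subsequence converging in $\Lloc$, and almost everywhere, to a p.s.h.\ function $\varphi$. It suffices to show that $\varphi=L$.

Lemma \ref{estimates} gives $\varphi\le L$ almost everywhere on $\C^{d-1}$, and $\varphi=L$ almost everywhere on $\cal S$. Since $L$ is continuous, these relations hold everywhere on $\C^{d-1}$ and on $\cal S$ respectively (see subsection \ref{analysis}). On a stable ball, Lemma \ref{stable} shows that $\varphi$ is an $\Lloc$ limit of pluriharmonic functions, and is therefore pluriharmonic. In view of Lemma \ref{proper}, Theorem \ref{unique} applies and yields $\varphi=L$.

Thus $\varphi_n\to L$ in $\Lloc(\C^{d-1})$. Taking $dd^c$, we obtain $d^{-n}[\Per_n(w_n)]\to\Tb$, and Theorem \ref{main} is proved.\qed

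\begin{rem}
The assumption $|w_n|\le1$ is essential only in the proof of Lemma \ref{stable}. For $|w|>1$ the hypersurfaces $\Per_n(w)$ may meet stable balls, and the present argument does not recover the results of \cite{BG,Ga,Ok2} in that range.
\end{rem}

\end{document}
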